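\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\W}{\mathbb W}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{AAA}{Theorem A}
\newtheorem*{BBB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Regularity of $K$-surfaces with free boundaries on curved targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study convex hypersurfaces of prescribed positive Gauss curvature that meet a given target hypersurface at a prescribed angle. This is the Alt--Caffarelli problem for the Monge--Amp\`ere equation. We prove that if the target is positively curved and the angle is acute, then every weak solution is smooth near its free boundary. The result is local, holds in every dimension, and assumes neither minimality, flatness nor strict convexity. It fails for the right angle and for concave targets.

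As a consequence we answer, for such targets and angles, the question of Aleksanyan and Karakhanyan on $K$-surfaces with free boundaries. Among immersed hypersurfaces of arbitrary topology whose free boundary can be capped off in the target, a smooth solution exists if and only if a barrier exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
A compact hypersurface in $\R^{d+1}$, $d\ge2$, whose Gauss curvature is a constant $K>0$ is called a $K$-surface. The question of which submanifolds $\gamma$ bound one is closely tied to problems of Yau \cite[Problem 26]{Y} and Rosenberg \cite{R}. The main existence theorem is due to Guan and Spruck \cite{GS2} and to Trudinger and Wang \cite{TW1}. It says that $\gamma$ bounds a $K$-surface as soon as it bounds a locally strictly convex immersed hypersurface of curvature at least $K$.

Aleksanyan and Karakhanyan \cite{AK} proposed to leave part of the boundary free. Given $\gamma$, a target hypersurface $T$ and an angle $\theta$, they asked when there is a $K$-surface that spans $\gamma$ and meets $T$ at the angle $\theta$. They treated the case in which $T$ is a hyperplane, $\gamma$ is convex and lies in a parallel hyperplane, and $K$ is zero or small. They identified the regularity of the free boundary as the main difficulty, and left curved targets open.

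There are two reasons to expect singularities in high dimensions. For the Laplacian, even minimizing free boundaries in the Alt--Caffarelli problem \cite{AC} can be singular when $d\geq 7$ \cite{DJ}. For the Monge--Amp\`ere equation with $d\ge3$, Pogorelov \cite{P} found solutions that are singular along a segment, so that there is no purely local interior regularity. We show that nothing of either kind happens at a free boundary on a positively curved target when the angle is acute. In this sense the problem is more regular at the free boundary than in the interior.

\subsection{Formal setting and main results}
Let $D\subset\R^{d+1}$ be a bounded convex domain whose boundary $T$ is smooth and has positive definite second fundamental form. Let $N$ be its outer unit normal. We fix smooth functions
$$\theta:T\to(0,\pi/2),\qquad f:\R^{d+1}\times\mathbb S^d\to(0,\infty).$$
We look for a convex hypersurface $\Sigma\subset D$, with outer unit normal $\nu$, such that
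\begin{equation}\label{main}
\begin{cases}
K_\Sigma=f(X,\nu)&\text{on }\Sigma,\\
\nu\cdot N=-\cos\theta&\text{on }\Gamma=\overline\Sigma\cap T .
\end{cases}
\end{equation}
Constant $f$ and $\theta$ give $K$-surfaces with free boundaries.

\subsubsection{The free boundary condition}
Let $L\subset\overline D$ be a convex body. Its \emph{wetted region} $W$ is the interior of $L\cap T$ relative to $T$. Its \emph{free boundary} $\Gamma$ is the boundary of $W$ in $T$, and we put $\Sigma=\p L\cap D$. By a normal of $L$ we mean the outer unit normal of a support hyperplane. As in \cite{AK}, we ask that the smallest angle made with $T$ by a support hyperplane be $\theta$:
\begin{equation}\label{fb}
\min\{\nu\cdot N(X):\ \nu\text{ is a normal of $L$ at }X\}=-\cos\theta(X).
\end{equation}
In \cite{AK} this is imposed at regular points of $\Gamma$. We impose it at all points, which is the viscosity form of the condition and is what Perron's method produces.

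\subsubsection{Weak solutions}
Where $\Sigma$ is the graph of a convex function $u$, the equation $K_\Sigma=f$ reads $\det D^2u=F(x,u,Du)$ with $F$ smooth and positive. We say that $K_\Sigma\ge f$ if $\det D^2\phi\ge F(x,\phi,D\phi)$ wherever a $C^2$ function $\phi$ touches $u$ from above. We say that $K_\Sigma\le f$ if the opposite inequality holds wherever a convex $C^2$ function touches $u$ from below. Aleksandrov solutions satisfy both inequalities.

\begin{defn}
A convex body $L\subset \overline D$ is a \emph{weak solution} in an open ball $B$ if $K_\Sigma=f$ on $\Sigma\cap B$ in this sense, and \eqref{fb} holds at every point of $\Gamma\cap B$.
\end{defn}

\subsubsection{Main results}
Our first theorem concerns regularity.

\begin{AAA}
Let $d\ge2$ and let $L$ be a weak solution in $B$. Then near every point of $\Gamma\cap B$ the free boundary $\Gamma$ is $C^\infty$, and $\Sigma\cup\Gamma$ is a $C^\infty$ hypersurface with boundary. It has positive definite second fundamental form and satisfies \eqref{main} classically.
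\end{AAA}

Thus the free boundary has no singular set, and no singular segment of $\Sigma$ can reach it. Only the part of $T$ inside $B$ matters. The Appendix shows that the theorem is false for $\theta=\pi/2$ when $d\ge3$, and for concave targets in every dimension.

Now let $\gamma\subset D$ be a non-empty smooth closed embedded submanifold of dimension $d-1$, not necessarily connected. A \emph{capped hypersurface spanning $\gamma$} is a compact connected manifold $\Sigma\cup W$ with boundary $\gamma$, made of two pieces glued along $\Gamma\neq\emptyset$:
\begin{itemize}
\item a smooth immersed hypersurface $\Sigma$ with positive definite second fundamental form and boundary $\gamma\cup\Gamma$, which lies in $D$ except that it meets $T$ transversally along $\Gamma$;
\item a domain $W$ immersed in $T$, with boundary $\Gamma$, which along $\Gamma$ lies on the inner side of $\Sigma$.
\end{itemize}
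Its contact angle is $\arccos(-\nu\cdot N)$. The cap $W$ exists automatically if the components of $\Gamma$ are embedded. It also exists if $d\ge3$ and the contact angle is acute. Indeed, $\Gamma$ is then locally strictly convex in $T$, so each component bounds an immersed disk by Eschenburg's theorem \cite{E}.

\begin{BBB}
There is a capped hypersurface spanning $\gamma$ with $K_\Sigma=f$ and contact angle $\theta$ if and only if there is one with $K_\Sigma\ge f$ and contact angle at most $\theta$. The former can be chosen homeomorphic to the latter.
\end{BBB}

This is the free boundary counterpart of the theorem of \cite{GS2,TW1}. It requires no smallness of the curvature, and no embeddedness or global convexity of the barrier.

We prove Theorem A in Sections \ref{s2}--\ref{s4} and Theorem B in Section \ref{s5}.

\begin{remark}
We do not treat obtuse angles, nor the hyperplane target of \cite{AK}. The hyperplane is a borderline case. Theorem A follows from Theorem \ref{analytic}, which allows anisotropic angle conditions, and that theorem is false for a hyperplane when $d\geq 3$; see the Appendix.
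\end{remark}

\noindent\textbf{Notation.} $B_R$ is the ball of radius $R$ about the origin of $\R^d$. Points of $\R^{d+1}$ are written $X=(x,z)$. Subscripts on functions denote derivatives, and $(v^{ij})$ is the inverse of $D^2v$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Related works}
Oblique problems for the Monge--Amp\`ere equation on a \emph{fixed} domain were studied by Lions, Trudinger and Urbas \cite{LTU} and by Urbas \cite{U}, who proved global estimates for smooth solutions. Local boundary estimates are known under the strict Ma--Trudinger--Wang condition \cite{TW3,JiT}, which our equation does not satisfy. Boundary regularity of weak solutions is known for the second boundary value problem \cite{C2,CLW}. For linear oblique conditions it is known in dimension two, and under a growth hypothesis in higher dimensions \cite{JT}.

On the geometric side, Mei, Wang and Weng \cite{MWW} solved the capillary Minkowski problem in a half-space for $\theta\le\pi/2$, and Luo, Wei and Zhou \cite{LWZ} studied free boundary Gauss curvature flows in a ball. Other related boundary value problems are treated in \cite{EK,CF}. We know of no earlier local regularity theorem for weak solutions of \eqref{main}.

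Several of our tools are classical. Section \ref{s3} combines Pogorelov's computation \cite{P}, the correction for mixed derivatives from \cite{LTU}, Urbas's use of uniformly convex boundary operators \cite{U}, and a barrier from \cite{GS1}. The new observation there is that the tangent hyperplane of the \emph{target} can serve as Pogorelov's cut-off, so that strict convexity of the solution is not needed. A weak solution cannot be approximated by solving Dirichlet problems, since these create corners on the free boundary. In Section \ref{s4} we instead close up a small piece of the target and impose a stiff contact condition on the added part. Section \ref{s5} rests on the compactness theory of \cite{GS2,TW1} and on Savin's boundary estimates \cite{S}.

\section{The free boundary condition in analytic form}\label{s2}

In this section we show that a weak solution is differentiable at its free boundary, and we restate Theorem A for graphs. Consider the following conditions near the origin.
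\begin{itemize}
\item[(R1)] The functions $g(x)$, $F(x,z,p)$ and $G(x,p)$ are smooth, with $F>0$, $D^2g>0$ and $G_{pp}>0$. Moreover $g(0)=0$, $Dg(0)=-e_1$, $G(0,0)=0$ and $G_p(0,0)=-e_1$.
\item[(R2)] The function $U\ge g$ is convex, and $0\in\p\Om$, where $\Om=\{U>g\}$. At each $x\in\p\Om$ the subgradients of $u=U|_\Om$ have a unique limit $Du(x)$, and $Du(0)=0$.
\item[(R3)] With the equation understood in the viscosity sense,
\begin{equation}\label{P}
\det D^2u=F(x,u,Du)\ \text{ in }\Om,\qquad u=g,\quad G(x,Du)=0\ \text{ on }\p\Om .
\end{equation}
\end{itemize}

\begin{lem}\label{reduction}
Let $L$ be a weak solution in $B$ and let $X_0\in\Gamma\cap B$. There are affine coordinates centred at $X_0$ in which, near the origin, $D=\{z>g\}$, $L=\{z\ge U\}$, and {\rm (R1)--(R3)} hold.
\end{lem}

\begin{proof}
\textbf{Step 1.} \emph{The free boundary is $C^1$.} The minimum in \eqref{fb} is attained by exactly one normal $\nu_X$. Indeed, since $\cos\theta>0$, the normalized midpoint of two minimizers would give a smaller value. Limits of normals are normals, so $\nu_X$ is continuous on $\Gamma\cap B$. Let $\bar\nu_X$ be the unit vector along the projection of $\nu_X$ to the tangent space of $T$.

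Work in a chart of $T$ at $X_0$. Take a segment that starts in $W$, in a direction making an angle less than $\pi/2-\delta$ with $-\bar\nu_{X_0}$. In a neighbourhood of $X_0$ depending on $\delta$, this segment cannot leave $W$. For if $X\in\Gamma$ were its first exit point, the points just before $X$ would lie on the wrong side of the support hyperplane with normal $\nu_X$.

Hence $W$ is locally the region below a Lipschitz graph. Letting $\delta\to0$, at each point of $\Gamma$, shows that $\Gamma$ is $C^1$ with normal $\bar\nu_X$. The same hyperplanes exclude the points of $T$ above the graph from $L$. So $L\cap T=\overline W$ near $X_0$.

\textbf{Step 2.} \emph{Coordinates.} A normal $\nu$ at $X\in\Gamma$ is orthogonal to $\Gamma$ and satisfies $\nu\cdot\bar\nu_X\ge0$. By \eqref{fb}, the normals at $X$ therefore form the arc from $N(X)$ to $\nu_X$, and the tangent cone of $L$ is a wedge. Choose coordinates in which the wedge at $X_0$ is $\{z\ge\max(0,-x_1)\}$, with $\{z=-x_1\}$ tangent to $T$. Then $D$ and $L$ are locally epigraphs of functions $g$ and $U$.

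Let $\hat\nu(p)$ be the Euclidean vector that represents the covector $(p,-1)$, and put
$$G(x,p)=\hat\nu(p)\cdot N(X)+|\hat\nu(p)|\cos\theta(X),\qquad X=(x,g(x)).$$
The map $\hat\nu$ is an affine bijection onto a hyperplane that misses the origin, and $\cos\theta>0$. Hence $G_{pp}>0$. As $p$ moves from $0$ to $-e_1$, the direction of $\hat\nu(p)$ turns from $\nu_{X_0}$ to $N(X_0)$, so $G_{p_1}(0,0)<0$. After a linear change of $x$ that preserves $x_1$, and multiplication of $G$ by a constant, (R1) holds.

\textbf{Step 3.} \emph{Limits of subgradients.} At $\bar x\in\p\Om$ the subdifferential of $U$ is a segment $[p_{\bar x},Dg(\bar x)]$. Here $p_{\bar x}$ is continuous, $p_0=0$ and $G(\bar x,p_{\bar x})=0$. Let $x\in\Om$ tend to $\bar x$, and let $p$ be a subgradient at $x$. Every limit point of $p$ lies in this segment.

By Step 1 there is $s>0$ with $y=x-se_1\in\p\Om$ and $y\to\bar x$. Convexity gives $(p-p_y)\cdot e_1\ge0$. Since $(Dg(\bar x)-p_{\bar x})\cdot e_1<0$, the only possible limit is $p_{\bar x}$.
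\end{proof}

It remains to prove the following statement, in which $G$ need not come from an angle.

\begin{theorem}\label{analytic}
Under {\rm (R1)--(R3)}, near the origin $\p\Om$ is $C^\infty$, the function $u$ is $C^\infty$ up to $\p\Om$, and $D^2u>0$ up to $\p\Om$.
\end{theorem}

\section{A local curvature estimate}\label{s3}

Here we estimate smooth solutions. Let $\Om_v$ be a bounded smooth domain, and let $v\in C^\infty(\overline{\Om_v})$ solve \eqref{P} in $\Om_v$, with $D^2v>0$ and with $v>g$ in $\Om_v$. We do not assume the normalizations in (R1). Put
$$\rho=v-g,\qquad n=Dv-Dg,\qquad \beta=-G_p(x,Dv).$$

\begin{prop}\label{estimate}
Let $\eta$ be an affine function on $\R^{d+1}$ with $|D\eta|\le1$, and with $\eta\le1$ on the graph of $v$. Write also $\eta$ for $\eta(x,v(x))$. Suppose that at all points of $\overline{\Om_v}$ where $\eta>0$ the following hold:
\begin{itemize}
\item[\rm(a)] $|x|$, $|v|$, $|Dv|$, $1/F$, and the derivatives of $F,g,G$ of orders $0,\dots,4$ are bounded by $C_0$;
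\item[\rm(b)] $D^2g\ge C_0^{-1}I$ and $G_{pp}\ge C_0^{-1}I$;
\item[\rm(c)] $\beta\cdot n\ge C_0^{-1}$ wherever $\rho\le C_0^{-1}$.
\end{itemize}
Then $\eta^k|D^2v|\le C$ on $\{\eta>0\}$, where $k$ and $C$ depend only on $d$ and $C_0$.
\end{prop}

\begin{proof}
Put $\lambda=|D^2v|$ and
$$\cL=v^{ij}\p_{ij}-(\log F)_{p_i}\p_i,\qquad \cT=\Delta v+\textstyle\sum_i v^{ii}.$$
The functions $\cL x_i$ and $\cL v$ are bounded. Differentiating the equation shows that $\cL v_i$ is bounded too. Consequently, if $h=h(x,Dv)$ and $h(x,p)$ has bounded derivatives up to order two, then
\begin{equation}\label{jet}
|\cL h|\le C\cT,\qquad v^{ij}\p_ih\,\p_jh\le C\cT .
\end{equation}
Also $\cL(|x|^2+|Dv|^2)\ge2\cT-C$.

\textbf{Step 1.} \emph{Boundary identities.} Let $x(s)$ be a curve in $\p\Om_v$ with $x'(0)=\tau$, $|\tau|=1$, and with $x''(0)$ parallel to $\beta$. Differentiating $v=g$ twice gives
$$x''(0)=-\frac{v_{\tau\tau}-g_{\tau\tau}}{\beta\cdot n}\,\beta .$$
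Differentiating $G(x,Dv)=0$ once gives
\begin{equation}\label{mixed}
v_{\beta\tau}=G_x\cdot\tau .
\end{equation}
Differentiating it twice gives
$$v_{\beta\tau\tau}=G_{pp}(Dv_\tau,Dv_\tau)+2G_{xp}(\tau,Dv_\tau)+G_{xx}(\tau,\tau)
+\frac{(v_{\tau\tau}-g_{\tau\tau})(v_{\beta\beta}-G_x\cdot\beta)}{\beta\cdot n}.$$
Since $v_{\tau\tau}v_{\beta\beta}\ge0$, it follows that
\begin{equation}\label{third}
v_{\beta\tau\tau}\ge c\,v_{\tau\tau}^2-C(1+\lambda).
\end{equation}

\textbf{Step 2.} \emph{The test function.} Let $\pi\xi=\xi-(n\cdot\xi)\beta/(n\cdot\beta)$. Where $\beta\cdot n\ge C_0^{-1}$, define the quadratic forms
$$Q(\xi)=|\pi\xi|^2+(n\cdot\xi)^2,\qquad S(\xi)=\frac{2(G_x\cdot\pi\xi)(n\cdot\xi)}{n\cdot\beta}.$$
Using a cut-off function of $\beta\cdot n$, interpolate them with $|\xi|^2$ and $0$ respectively. Then $Q$ is uniformly positive, and \eqref{jet} applies to the coefficients of both forms. On $\p\Om_v$ the vector $\beta$ is orthogonal to the tangent space for $Q$. By \eqref{mixed} it is orthogonal to it for $D^2v-S$ as well.

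For constants $\Lambda$ and $k$ to be chosen, maximize
$$Z(x,\xi)=\eta^k\,e^{\Lambda(|x|^2+|Dv|^2)}\,\frac{v_{\xi\xi}-S(\xi)}{Q(\xi)}$$
over $|\xi|=1$ and $x\in\overline{\Om_v}\cap\{\eta>0\}$. Fix the maximizing $\xi$ and put
$$A=v_{\xi\xi},\qquad \tilde A=A-S(\xi),\qquad \psi=\Lambda(|x|^2+|Dv|^2)-\log Q(\xi).$$
We may assume that $\lambda$ is as large as we wish at the maximum point. Then $A$ and $\tilde A$ are comparable to $\lambda$ there.

\textbf{Step 3.} \emph{An interior maximum.} Choose a basis that is orthonormal for $D^2v$ at this point and whose first vector is $\xi/\sqrt A$. In this step subscripts $a,b$ and $1$ refer to that basis. Differentiating the equation twice gives
$$\cL A\ge\sum_{a,b}v_{\xi ab}^2-C\lambda^2\ge\frac1A\Big(A_1^2+2\sum_{a>1}A_a^2\Big)-C\lambda^2 .$$
Put $y_a=\tilde A_a/\tilde A$. We have $A\le(1+C/\lambda)\tilde A$ and $A_a^2\ge(1-1/\lambda)\tilde A_a^2-\lambda S(\xi)_a^2$. With \eqref{jet} this yields
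$$\cL\log\tilde A\ge-\frac C\lambda\,y_1^2+\Big(1-\frac C\lambda\Big)\sum_{a>1}y_a^2-C\cT .$$

At the maximum, $y_a+k\eta_a/\eta+\psi_a=0$. Moreover $\sum\psi_a^2\le C\Lambda^2\cT$ and $\eta_1^2\le C/\lambda$. Hence
$$y_1^2\le\frac{Ck^2}{\lambda\eta^2}+C\Lambda^2\cT,\qquad
k\sum_{a>1}\frac{\eta_a^2}{\eta^2}\le\frac2k\sum_{a>1}y_a^2+\frac{C\Lambda^2}k\cT .$$
Since $\cL\eta$ is bounded, the inequality $\cL\log Z\le0$ gives
$$\Big(2\Lambda-C-\frac{C\Lambda^2}k-\frac{C\Lambda^2}\lambda\Big)\cT+\Big(1-\frac C\lambda-\frac2k\Big)\sum_{a>1}y_a^2\le C\Lambda+\frac{Ck}\eta+\frac{Ck^2}{\lambda\eta^2}.$$
Fix $\Lambda$ large, and then $k\ge4$ large. For large $\lambda$ we obtain $\lambda\le C/\eta+C/(\lambda\eta^2)$, so that $\eta\lambda\le C$.

\textbf{Step 4.} \emph{A boundary maximum.} By the orthogonality noted in Step 2, we may take $\xi$ either parallel to $\beta$ or tangential. In the first case $\lambda\le Cv_{\beta\beta}$.

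In the second case $\p_\beta\log Z\le0$, because $\beta$ points into $\Om_v$. By \eqref{mixed}, the $\beta$-derivatives of $\psi$ and of $S(\xi)$ are $O(1+v_{\beta\beta})$. So \eqref{third} gives $c\lambda\le C(1+v_{\beta\beta})+C/\eta$. Together with Step 3, this shows that
\begin{equation}\label{reduce}
M:=\sup_{\{\eta>0\}}\eta^k\lambda\le C+C\sup_{\p\Om_v\cap\{\eta>0\}}\eta^kv_{\beta\beta}.
\end{equation}

\textbf{Step 5.} \emph{The oblique derivative.} Put $t=\sum v^{ii}\ge c$ and $\mu=(d-2)/(d-1)$. Since $\det D^2v\le C$, we have $t\ge c\lambda^{1/(d-1)}$. Hence $\cT\le C(1+\lambda^\mu)t$.

By (b), $\cL\rho\le C-ct$. Put $\tilde\rho=\rho-\Lambda'\rho^2$ and $\rho_0=\min(C_0^{-1},1/4\Lambda')$. Where $\rho\le\rho_0$ we have $\tilde\rho\ge\rho/2$, $|n|\geq c$ and
$$\cL\tilde\rho\le C-\tfrac c2\,t-2\Lambda'v^{ij}n_in_j .$$
The arithmetic--geometric mean inequality gives $\frac c4t+2\Lambda'v^{ij}n_in_j\ge c'\Lambda'^{1/d}$. So we can fix $\Lambda'$ such that $\cL\tilde\rho\le-\frac c4t$ where $\rho\le\rho_0$.

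Let $x_*\in\p\Om_v$, with $X_*=(x_*,v(x_*))$ and $\eta_*=\eta(X_*)>0$. Write $X=(x,v(x))$ and consider
$$\Psi=G(x,Dv)+P\tilde\rho+C_1\frac{|X-X_*|^2}{\eta_*^2}\quad\text{in}\quad R=\{|X-X_*|<\eta_*/2,\ \rho<\rho_0\}.$$
In $R$ we have $\eta\ge\eta_*/2$, so $\lambda\le M_*:=2^kM\eta_*^{-k}$. Fix $C_1$ large and take $P=C(M_*^\mu+\eta_*^{-2})$ with $C$ large. Then $\Psi\ge0$ on $\p R$, and $\cL\Psi\le0$ in $R$ by \eqref{jet}. Hence $\Psi\ge0$ in $R$.

Since $\Psi(x_*)=0$, at $x_*$ we get
$$0\le\p_\beta\Psi=G_x\cdot\beta-v_{\beta\beta}+P\,\beta\cdot n .$$
Therefore $\eta_*^kv_{\beta\beta}(x_*)\le C(1+M^\mu)$. As $\mu<1$, \eqref{reduce} now bounds $M$.
\end{proof}

\begin{remark}\label{higher}
Bounds for all higher derivatives follow on $\{\eta\ge\delta\}$, for each $\delta>0$. Near a boundary point, flatten the graph of $g$, and write the graph of $v$ as a graph in a direction tangent to the flattened target. The second fundamental form is affine in the new Hessian. So \eqref{P} becomes a concave, uniformly elliptic equation in a half-ball, with a smooth, strictly oblique condition on the flat part. For such problems a $C^2$ bound implies a $C^{2,\alpha}$ bound in a smaller half-ball, by Lieberman and Trudinger \cite{LT}. In the interior one uses the Evans--Krylov theorem. Schauder theory gives the rest.
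\end{remark}

\section{$C^\infty$ regularity of the free boundary}\label{s4}

In this section we prove Theorem \ref{analytic} by approximating $u$ with smooth solutions to which Proposition \ref{estimate} applies uniformly. We use three small parameters $\e$, $r$ and $\sigma$, chosen in this order. The constants $c,C$, and those in the $O$-notation, do not depend on them.

\subsection{Closing up the target}
Replace $U,g,F,G$ by
$$U(rx)/r,\qquad g(rx)/r,\qquad r^dF(rx,rz,p),\qquad G(rx,p).$$
By (R2) we can fix $r\le\e^4$ so that all subgradients of $u$ in $B_4$ have length at most $\e^4$. Convexity then gives $0\le u\le4\e^4$ in $\Om\cap B_4$. From now on we work in $B_4$. There $g=-x_1+O(r)$ in $C^2$ and $D^2g\ge crI$. The function $F/r^d$ is bounded above and below and has bounded derivatives.

Fix a smooth convex function $\kappa\ge0$ that vanishes exactly on $\overline{B_1}$ and satisfies $\kappa\ge|x|+2$ for $|x|\ge3$. Put
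$$\tilde g=g+\kappa,\qquad b=e_1-D\kappa,\qquad G^0(x,p)=G(x,p)+D\kappa(x)\cdot p .$$
Nothing has changed in $\overline{B_1}$, where $b=e_1$. For $|p|\le2\e$ we have
\begin{equation}\label{exp}
\begin{gathered}
D\tilde g=-b+O(r),\qquad G^0=-b\cdot p+O(r+|p|^2),\\
G^0_p=-b+O(\e),\qquad G^0_x=O(\e).
\end{gathered}
\end{equation}
Since $\tilde g$ is convex and $\min\tilde g\le-1+O(r)$, we have $|b|\ge c$ where $|\tilde g|\le1/2$. Thus
\begin{equation}\label{obl}
-G^0_p(x,p)\cdot(q-D\tilde g(x))\ge c\qquad\text{if }|\tilde g(x)|\le\tfrac12\text{ and }|p|,|q|\le2\e .
\end{equation}
We shall use the weight $w=60-10x_1-|x|^2/2$. In $B_4$ it satisfies $w\ge12$, $D^2w=-I$ and $-e_1\cdot Dw\ge6$.

Let $0<\sigma<\e^4$. By mollifying the supremum of the support functions of $u$, we find a smooth $u_\sigma$ on $B_4$ with
$$|u_\sigma-u|\le\sigma\ \text{ in }\Om,\qquad |u_\sigma|+|Du_\sigma|\le C\e^4 .$$
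Let $0\le\zeta\le1$ be a fixed smooth function that vanishes on $B_{1/2}$ and equals $1$ outside $B_{3/4}$. Let $\chi_1$ be smooth, odd and non-decreasing, with $\chi_1=1$ on $[1,\infty)$, and put
$$\chi(s)=s/\e+\e^2\chi_1(s/\sigma).$$
The approximating problem is
\begin{equation}\label{approx}
\begin{cases}
\det D^2v=F(x,v,Dv)&\text{in }\Om_v,\\
v=\tilde g,\quad G^0(x,Dv)+\zeta\,\chi(\tilde g-u_\sigma)=0&\text{on }\p\Om_v .
\end{cases}
\end{equation}
In $B_{1/2}$ it coincides with \eqref{P}. Elsewhere on the boundary, the last term pushes $v$ towards $u$.

We call $v$ \emph{admissible} if $\Om_v\Subset B_4$ is a smooth domain, $v\in C^\infty(\overline{\Om_v})$, $D^2v>0$, $v>\tilde g$ in $\Om_v$, $v=\tilde g$ on $\p\Om_v$, and $|v|+|Dv|\le\e$. The extension $V$ of such a $v$ by $\tilde g$ is convex. Moreover,
\begin{equation}\label{contains}
\{\tilde g<-\sup|v|\}\subset\Om_v .
\end{equation}
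Indeed, the set on the left is convex and misses $\p\Om_v$. It contains the maximum point of $v-\tilde g$, because $|D\tilde g|\le\e$ there and hence $\tilde g<-1/2$.

\begin{lem}\label{exist}
If $\e$ is small, then \eqref{approx} has an admissible solution with $|v|\le C\e^3$ and $|Dv|\le C\e^2$.
\end{lem}

\begin{proof}
We use the continuity method. Put $v_0=r|x|^2/2$. For $t\in[0,1]$ put $\phi_t=tu_\sigma+(1-t)v_0$ and
\begin{gather*}
F^t=tF+(1-t)r^d,\\
H^t(x,p)=G^0(x,p)+\zeta\,\chi(\tilde g-\phi_t)-(1-t)G^0(x,Dv_0(x)).
\end{gather*}
Consider \eqref{P} with the data $F^t,\tilde g,H^t$. For $t=1$ this is \eqref{approx}. For $t=0$ it is solved by $v_0$ on $\{v_0>\tilde g\}$. Let $v$ be an admissible solution for some $t$, and put $n=Dv-D\tilde g$.

\textbf{Step 1.} \emph{We have $|v|<\e^3w$.} Suppose that $\max(v-\e^3w)\ge0$. The function $v-\e^3w$ is locally strictly convex, so the maximum is attained at some $x\in\p\Om_v$. There $Dv=\e^3Dw-sn$ with $s\ge0$. By \eqref{obl} and \eqref{exp},
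$$G^0(x,Dv)\ge G^0(x,\e^3Dw)\geq-\e^3\,b\cdot Dw-C\e^4 .$$
Also $\tilde g-\phi_t\ge12\e^3-C\e^4\ge\sigma$ at $x$, so $\chi(\tilde g-\phi_t)\ge\e^2$. Thus $H^t(x,Dv)\ge6\e^3-C\e^4$ if $|x|\le1$, and $H^t(x,Dv)\ge\e^2-C\e^3$ if $|x|>1$. Both contradict $H^t=0$.

The function $v+\e^3w$ has no interior minimum, since $F^t\le C\e^{4d}<\e^{3d}$. A non-positive minimum on the boundary is excluded by the argument above with the signs reversed.

\textbf{Step 2.} \emph{We have $|Dv|\le C\e^2$.} Since $Dv$ is an open map, $|Dv|$ is largest at some $x\in\p\Om_v$. Put $p=Dv(x)$. By Step 1, $|\chi(\tilde g-\phi_t)|\le C\e^2$ on $\p\Om_v$. So the boundary condition gives $|b(x)\cdot p|\le C\e^2$.

For suitable $c,c'>0$, the ball of radius $c'$ about $x+cb(x)$ lies in $\{\tilde g<0\}$. On this ball the tangent plane of $v$ at $x$ is at most $V\le C\e^3$. Hence $c\,b(x)\cdot p+c'|p|\le C\e^3$, which proves the claim.

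\textbf{Step 3.} \emph{Closedness.} By \eqref{obl}, Proposition \ref{estimate} applies with $\eta\equiv1$. Its constants now depend on $r$ and $\sigma$, but not on $t$. By Remark \ref{higher}, the admissible solutions form a compact family in $C^\infty$. So the set of $t$ for which one exists is closed.

\textbf{Step 4.} \emph{Openness.} Write nearby hypersurfaces as graphs along a vector field that is transversal to the graph of $v$ and tangent to the graph of $\tilde g$. This gives an oblique problem on a fixed domain. By Steps 1 and 2 and the implicit function theorem, it suffices to invert its linearization.

Let $\varphi$ be the variation of $v$ at fixed $x$, and put $\beta=-G^0_p(x,Dv)$. A boundary point moves with velocity $-\varphi\beta/(\beta\cdot n)$, up to a tangential vector. So the linearized operators are
$$\cL\varphi-(\log F^t)_z\,\varphi\quad\text{and}\quad-\beta\cdot D\varphi+m\varphi,\qquad\text{where } m=\frac{v_{\beta\beta}-H^t_x\cdot\beta}{\beta\cdot n}.$$
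We have $H^t_x=\zeta\chi'\,(D\tilde g-D\phi_t)+O(\e)$ and $\chi'\ge1/\e$. Hence $m\ge c\zeta/\e-C\e$.

Now take $\varphi=w$. The first operator is at most $-\sum v^{ii}+C\le-c/r+C<0$. The second is at least $6-C\e$ where $|x|\le1$, and at least $c/\e-C$ elsewhere. Thus $w$ is a positive strict supersolution. By the maximum principle and the Fredholm alternative, the linearization is invertible.
\end{proof}

\subsection{Comparison with the weak solution}
Put $\tilde U=\max(U,\tilde g)$. This function is convex, equals $U$ on $B_1$, and equals $\tilde g$ outside $B_3$.

\begin{lem}\label{compare}
If $\e$ is small, then the solution of Lemma \ref{exist} satisfies $|V-\tilde U|\le\sigma w$.
\end{lem}

\begin{proof}
Let $(U_1,U_2)$ be the pair $V,\tilde U$ in either order. Put $\Om_i=\{U_i>\tilde g\}$, and let $u_i$ be the corresponding function $v$ or $u$. Suppose that
$$m=\max\frac{U_1-U_2}w>\sigma ,$$
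and let the maximum be attained at $x$. Then $x\in\Om_1$. By \eqref{contains} and $U\geq0$, we have $m\le C\e^3$.

\textbf{Case 1:} $x\in\Om_2$. If $u_1=v$, then $v-mw$ touches $u$ from below at $x$. If $u_1=u$, then $v+mw$ touches $u$ from above, and so has non-negative Hessian at $x$. In both cases the two Hessians differ by $mI$, so the $d$-th roots of their determinants differ by at least $m$. The corresponding values of $F^{1/d}$ differ by at most $Crm$. This contradicts the viscosity inequality for $u$.

\textbf{Case 2:} $x\notin\Om_2$. By a \emph{slope} of $u_i$ we mean a gradient of $v$, a subgradient of $u$ in $\Om$, or a value of $Du$ on $\p\Om$. All slopes are $O(\e^2)$.

Let $p_1$ be a slope of $u_1$ at $x$. By maximality, $p_1-mDw(x)$ is a subgradient of $U_2$ at $x$. It is not $D\tilde g(x)$, because $|\tilde g(x)|\le C\e^3$ and so $|D\tilde g(x)|\ge c$. Hence $x\in\p\Om_2$, and
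$$p_1=p_2+mDw+s(D\tilde g-p_2)$$
for some slope $p_2$ of $u_2$ at $x$ and some $s\ge0$. By \eqref{exp} and \eqref{obl},
\begin{equation}\label{c1}
G^0(x,p_1)-G^0(x,p_2)\ge-m\,(b\cdot Dw+C\e).
\end{equation}

Next we move $p_1$ to the boundary of $\Om_1$. Put $\beta=-G^0_p(x,p_1)$ and follow the ray from $x$ in the direction $-\beta$. Along it $u_1-\tilde g$ starts at $mw(x)$ and decreases at a rate at least $c$. So the ray first meets $\p\Om_1$ at a point $y$ with $|x-y|\le Cm$.

Let $q$ be a slope of $u_1$ at $y$. Convexity of $U_1$ gives $(p_1-q)\cdot\beta\ge0$. Convexity of $G^0$ in $p$ then gives
$$G^0(x,q)\ge G^0(x,p_1)-\beta\cdot(q-p_1)\ge G^0(x,p_1).$$
Combining this with \eqref{c1} and $G^0_x=O(\e)$, we get
\begin{equation}\label{c2}
G^0(y,q)-G^0(x,p_2)\ge-m\,\big(b(x)\cdot Dw(x)+C\e\big).
\end{equation}

One of the points $x,y$ is a boundary point for $v$, and the other is a boundary point for $u$. Call them $x_v$ and $x_u$, and let $p_u$ be the chosen slope at $x_u$. Use the upper sign below if $u_1=v$, and the lower sign otherwise. We have
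$$\pm(v-u_\sigma)(x_v)\ge mw(x)-\sigma-C\e m\ge\sigma .$$
So \eqref{approx} gives $\pm G^0(x_v,Dv)\le-\zeta(x_v)\e^2$. The left side of \eqref{c2} is therefore at most
$$-\zeta(x_v)\e^2+|G^0(x_u,p_u)|.$$

If $|x_u|\le1$, then $x_u\in\p\Om$ and $G^0(x_u,p_u)=0$ by \eqref{P}. The left side of \eqref{c2} is then non-positive, while the right side is at least $m(6-C\e)>0$.

If $|x_u|>1$, then $\zeta(x_v)=1$. The left side is then at most $-\e^2+C\e^4$, while the right side is at least $-C\e^3$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorems \ref{analytic} and A]
Fix $\e$ and $r$ as above, and put
$$\eta(x,z)=\tfrac12(h-z-x_1).$$
The zero set of $\eta$ is parallel to the tangent hyperplane of the target. On the graph of $v$ we have $z+x_1\ge g+x_1\ge cr|x|^2$. So for a small $h>0$ depending only on $r$, the set $\{\eta>0\}$ on the graph lies over $B_{1/2}$. There the data of \eqref{approx} do not depend on $\sigma$.

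By Proposition \ref{estimate} and Remark \ref{higher}, all derivatives of $v$ and of its free boundary are bounded on $\{\eta\ge h/4\}$, uniformly in $\sigma$. By \eqref{obl}, the graphs meet the target uniformly transversally. As $\sigma\to0$, a subsequence of these hypersurfaces with boundary therefore converges smoothly near the origin. By Lemma \ref{compare}, the limit is the graph of $u$ over $\overline\Om$. The equation then gives $D^2u>0$ up to the boundary.

This proves Theorem \ref{analytic}. Theorem A follows by Lemma \ref{reduction}.
\end{proof}

\section{Existence by Perron's method}\label{s5}

Here we prove Theorem B. A solution is its own barrier, so only one implication needs proof. Let $\Sigma_0\cup W_0$ be a capped hypersurface with $K_{\Sigma_0}\ge f$ and contact angle at most $\theta$.

\subsection{The class of super-solutions}
Extend $\Sigma_0$ across $\gamma$ by a thin closed strip $\mathcal C\subset D$ with positive definite second fundamental form. Then $M_0=\mathcal C\cup\Sigma_0\cup W_0$ is a \emph{locally convex hypersurface}. This means that it is a manifold mapped into $\R^{d+1}$ so that each interior point has a neighbourhood that goes homeomorphically onto an open piece of the boundary of a convex body, with consistent choice of sides. We identify such neighbourhoods with their images.

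We use the following theorem of Trudinger--Wang and Guan--Spruck; see \cite[Theorem A]{TW1}, \cite[Lemma 3.2]{TW2} and \cite[Section 3]{GS2}. Let $M_j$ be compact connected locally convex hypersurfaces in a fixed ball, each having $\mathcal C$ as a neighbourhood of its boundary. Then near each point of $\overline{M_j\setminus\mathcal C}$, the hypersurface $M_j$ is the graph of a convex function, over a ball of uniform radius and with a uniform Lipschitz bound. If the areas are bounded, a subsequence converges in these charts to a hypersurface of the same kind, which is homeomorphic to $M_j$ for large $j$. Under this convergence the areas converge, and every normal of the limit is a limit of normals.

Let $h_D$ be the support function of $D$, and let $c_0>0$ be small. We define $\W_+$ as the class of locally convex hypersurfaces $M\subset\overline D$ that are homeomorphic to $M_0$, have $\mathcal C$ as a neighbourhood of their boundary, and satisfy the conditions below. In them, $\Sigma$ is the part of $M\setminus\mathcal C$ that lies in $D$, and $\nu$ is any normal at $X\in\Sigma$.
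\begin{itemize}
\item[(S1)] $M$ meets $T$.
\item[(S2)] $K_\Sigma\ge f$.
\item[(S3)] $h_D(\nu)-X\cdot\nu\ge c_0$.
\item[(S4)] $\limsup\,(\nu\cdot N+\cos\theta)\le0$ as $X$ tends to $T$.
\end{itemize}
Condition (S3) prevents $\Sigma$ from approaching $T$ tangentially.

For small $c_0$ we have $M_0\in\W_+$. We also take $c_0$ so small that the inequality in (S3) holds whenever $X$ is close to $T$ and $\nu\cdot N\le0$. This is possible because $D$ satisfies a uniform interior ball condition.

Let $\varrho$ be smooth on $\overline D$, positive in $D$, and equal to the distance to $T$ near $T$. Extend $\theta$ and $N$ smoothly to $\overline D$, with $|N|\le1$ and with $N=-D\varrho$ near $T$.

\begin{lem}\label{angle}
There is a constant $\Lambda$ such that, for every $M\in\W_+$ and every normal $\nu$ at $X\in\Sigma$,
$$\Phi(X,\nu):=\nu\cdot N(X)+\cos\theta(X)-\Lambda\varrho(X)\le0 .$$
Consequently, $\W_+$ contains a hypersurface of least area.
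\end{lem}

\begin{proof}
Where $\Phi>0$ we have $\varrho<2/\Lambda$, so for large $\Lambda$ such points are close to $T$ and far from $\gamma$. If $\sup\Phi>0$, then by (S4) the supremum is attained at a pair $(X,\nu)$ with $X\in\Sigma$. At this pair $\nu\cdot N>-\cos\theta$. By (S3) we also have $c_0\le\varrho+C|\nu-N|$. Hence the vector $b=N-(N\cdot\nu)\nu$ has length at least $c$.

Extend $\Phi$ to be homogeneous of degree zero in $\nu$. Then $\Phi_\nu=b$, and $a:=\Phi_X=\Lambda N+O(1)$. So $a\cdot b>0$ for large $\Lambda$, and there is a symmetric positive definite matrix $Q$ with $Qb=a$.

For small $s>0$, let $X_s$ minimize
$$\tfrac12\,Q(Y-X)\cdot(Y-X)-(\nu+sa)\cdot Y$$
over the points $Y$ of a local convex body at $X$. Then $\nu_s=\nu+sa-Q(X_s-X)$ is an outer normal vector at $X_s$. The inequality $(\nu_s-\nu)\cdot(X_s-X)\ge0$ gives $|X_s-X|\le Cs$. Therefore
$$\Phi(X_s,\nu_s)-\Phi(X,\nu)=s\,a\cdot b+O(s^2)>0,$$
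which is a contradiction.

Conditions (S1)--(S3) and the inequality $\Phi\le0$ pass to limits, and $\Phi\leq0$ implies (S4). So the compactness theorem gives a minimizer.
\end{proof}

From now on $M$ is such a minimizer. Let $W$ be the interior of the part of $M$ that lies in $T$, and let $\Gamma=\p W$.

\begin{lem}\label{weak}
The part of $M$ in $T$ is $\overline W$, and $\Gamma\ne\emptyset$. Moreover $K_\Sigma=f$ on $\Sigma$, and \eqref{fb} holds on $\Gamma$.
\end{lem}

\begin{proof}
Let $X_0\in\overline\Sigma\cap T$, let $L\subset\overline D$ be a local convex body at $X_0$, and put $N_0=N(X_0)$. By Lemma \ref{angle}, all normals of $\Sigma$ near $X_0$ satisfy $\nu\cdot N_0<0$.

Take a ray in the direction $N_0$ from an interior point of $L$ close to $X_0$. It leaves $L$ near $X_0$, at a point where $\nu\cdot N_0>0$ for every normal. That point must lie in $T$. Such exit points fill an open set, so $X_0\in\overline W$. With (S1) and the connectedness of $M$, this proves the first sentence of the lemma.

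For the rest we use that removing a small cap from a convex body strictly decreases its area and does not change the topology of $M$.

\textbf{Step 1.} \emph{The equation.} Suppose that $K_\Sigma\le f$ fails. Then, in a chart of $\Sigma$, a convex $\phi$ with $\det D^2\phi>F$ touches $u$ from below at some $x_0$. For $0<\delta'\ll\delta\ll1$, replace $u$ near $x_0$ by
$$\max(u,\ \phi-\delta|x-x_0|^2+\delta').$$
This preserves (S1), (S2) and (S4).

Let $\nu$ be a normal at a point $X$ of the new local body, and suppose that it is not a normal of the old body at $X$. Then the maximum of $Y\cdot\nu$ over the old body exceeds $X\cdot\nu$. It is attained in the removed cap, hence at a point of $\Sigma$. So (S3) is preserved too, and we contradict minimality.

\textbf{Step 2.} \emph{The free boundary condition.} Let $X_0\in\Gamma$, and take it as the origin. By (S4), the minimum in \eqref{fb} is at most $-\cos\theta$. Suppose that some normal $\nu$ has $\nu\cdot N_0<-\cos\theta$. Since $L$ has interior points, $\nu\ne-N_0$. For small $s>0$, the direction of $\nu'=\nu+sN_0$ satisfies the same strict inequality.

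Put $t=-N_0\cdot Y$. On $L$ we have $t\ge c|Y|^2$ and $\nu'\cdot Y\le-st$. Consider the convex function
$$q(Y)=\nu'\cdot Y+\tfrac14cs|Y|^2+At^2 .$$
It satisfies $q\le-st/2$ on $L\cap\{t\le s/4A\}$. Since $\nu'$ is not parallel to $N_0$, we can fix $A$ so large that the level sets of $q$ near the origin have Gauss curvature greater than $f$.

Remove from $L$ the set $\{q>-\delta,\ t<s/4A\}$. This cap contains $X_0$ and shrinks to it as $\delta\to0$. Condition (S2) is preserved, and so is (S1) for small $\delta$, because $X_0\in\overline W$.

Each new normal at a point of $D$ is a non-negative combination of $Dq$ and a normal of $\Sigma$ near $X_0$. The cone $\{\xi:\xi\cdot N\le-|\xi|\cos\theta\}$ is convex, and it contains $Dq$ near the origin. Hence (S4) is preserved. The new normals satisfy $\nu\cdot N\le0$, so (S3) holds by the choice of $c_0$. Again we contradict minimality.
\end{proof}

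\subsection{Regularity in the interior and at the fixed boundary}
We need two groups of known facts about convex solutions of $c\le\det D^2u\le C$. The first is due to Caffarelli; see \cite{C1,F}. The contact set of a support plane is either a single point or has no interior extreme points. Strictly convex solutions are $C^{1,\alpha}$, and they are $C^{2,\alpha}$ if the right side is $C^\alpha$.

The second is due to Savin \cite[Theorem 3.1, Proposition 3.2, Theorem 1.2]{S}. Suppose that the domain is convex, and that near a boundary point it is uniformly convex and both it and the boundary data are $C^3$. Then the section of height $h$ at that point is comparable to a half-ellipsoid with axes between $ch^{1/2}/|\log h|$ and $Ch^{1/2}|\log h|$. In particular the sections shrink to the point, and $u$ is $C^{1,\alpha}$ up to the boundary nearby (see also \cite{LS}). If the right side is $C^\alpha$, then $u$ is $C^{2,\alpha}$ up to the boundary nearby.

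\begin{lem}\label{fixed}
Near each point of $\gamma$, the set $\Sigma\cup\gamma$ is the graph of a Lipschitz convex function over a domain with smooth, uniformly convex boundary, and the boundary values are smooth.
\end{lem}

\begin{proof}
Let $X\in\gamma$. Let $\nu_0$ be the normal of $\mathcal C$ at $X$, and let $\mu$ be the unit conormal of $\gamma$ that points into $\mathcal C$. The tangent cone of the local body at $X$ contains the tangent space of $\gamma$. So it is a wedge, and one of its faces is tangent to $\mathcal C$. For small $\delta>0$ the vector $e=\mu-\delta\nu_0$ lies in the interior of the wedge. Hence $M$ is a Lipschitz convex graph in the direction $e$ near $X$.

The linear function $\ell(Y)=-(\nu_0+\delta\mu)\cdot Y$ vanishes on $e$ and on the tangent space of $\gamma$, and $\ell(\mu)<0$. So it defines the tangent hyperplane of the projection of $\gamma$, and $\Sigma$ projects to the side towards which $\ell$ increases. For unit tangent vectors $\tau$, the vector-valued second fundamental form of $\gamma$ satisfies $-\nu_0\cdot\mathrm{II}(\tau,\tau)\ge c$. Hence $\ell(\mathrm{II}(\tau,\tau))\ge c-C\delta>0$, which is the required uniform convexity.
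\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{weak} and Theorem A, $\Sigma$ is smooth and strictly convex near $\Gamma$, up to $\Gamma$, and meets $T$ at the angle $\theta$. Thus no segment in $\overline\Sigma$ reaches $\Gamma$. By Lemma \ref{fixed} and the shrinking of boundary sections, no segment in $\overline\Sigma$ that lies in a local support hyperplane reaches $\gamma$.

Suppose that $\Sigma$ contains a segment, and let $P$ be a local support hyperplane at its midpoint. Consider the points of $\overline\Sigma$ at which $P$ is a local support hyperplane, and let $Z$ be the component of this set that contains the segment. The set $Z$ is compact. A point of $Z$ that maximizes $|X|$ is an extreme point of a local contact set with more than one point. By Caffarelli's theorem it is not in $\Sigma$, and we have just seen that it is not in $\Gamma\cup\gamma$. This is a contradiction.

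So $\Sigma$ is strictly convex. By the facts recalled above it is $C^{1,\alpha}$ up to $\gamma$. The right side $F(x,u,Du)$ is then H\"older continuous, so $\Sigma$ is $C^{2,\alpha}$ up to $\gamma$, and it is smooth by Schauder theory. Hence $\overline\Sigma\cup W$ is a capped hypersurface spanning $\gamma$ with $K_\Sigma=f$ and contact angle $\theta$. It is homeomorphic to $\Sigma_0\cup W_0$, because $M$ is homeomorphic to $M_0$.
\end{proof}

\appendix
\section{Singular solutions}

We show here that the hypotheses of Theorem A and Theorem \ref{analytic} cannot simply be dropped. The first two examples are built from Pogorelov's function \cite{P}. For $d\ge3$ and $x=(x',x_d)$, put
$$u=|x'|^a(1+x_d^2),\qquad a=2-\frac2d,\qquad c(s)=\frac{2s}{1+s^2}.$$
Near the origin $u$ is convex and $C^1$, and $\det D^2u$ is a smooth positive function of $x_d$. So its graph has Gauss curvature $f(X,\nu)$ for a smooth positive $f$. We shall use the identities
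$$x'\cdot D_{x'}u=au,\qquad u_{x_d}=c(x_d)u .$$

\subsection{The right angle}
Let $t(s,w)$ be the smooth local solution of
$$t_w=2a\,t_s-c(t),\qquad t(s,0)=s,$$
given by the method of characteristics. Let $D=\{x_d>t(|x'|^2,z^2/2)\}$ near the origin. Its boundary $T$ has the form $x_d=|x'|^2+az^2+O(|x'|^4+z^4)$, so it is positively curved.

The vectors $(2t_sx',-1,t_wz)$ and $(D_{x'}u,u_{x_d},-1)$ are normal to $T$ and to the graph of $u$ respectively. On the intersection their inner product is $z\,(2at_s-c(t)-t_w)=0$. Hence $\overline D\cap\{z\ge u\}$ is a weak solution near the origin with $\theta=\pi/2$. Along its free boundary $z$ is comparable to $|x'|^a$, so the free boundary is not $C^2$. Thus Theorem A fails for $\theta=\pi/2$ when $d\ge3$.

\subsection{A flat target}
Let $D=\{z<x_1\}$. Where $u=x_1$, a direct computation gives $a\,u_{x_1}=|D_{x'}u|^2$. Hence on the free boundary
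$$G(x,Du)=0,\qquad\text{where }G(x,p)=|p|^2-ap_1-c(x_d)^2x_1^2 .$$
This condition is uniformly convex in $p$, and it is oblique at the origin. Take the vertical direction inside the wedge $\{0<z<x_1\}$, and normalize as in Lemma \ref{reduction}. Then (R1)--(R3) hold, except that $D^2g=0$. The free boundary $\{x_1=|x'|^a(1+x_d^2)\}$ is not $C^2$. So strict convexity of the target cannot be weakened to convexity in Theorem \ref{analytic} when $d\geq3$.

\subsection{A concave target}
Let $d\ge2$ and $K>0$. For $|x|$ slightly larger than $1$, define a radial function $u$ by
$$u(1)=0,\qquad u'=\tan\alpha,\qquad \sin^d\alpha=K(|x|^d-1).$$
The principal curvatures of its graph are $(\sin\alpha)'$ and $\sin\alpha/|x|$. So the graph is a $K$-surface.

For any $\theta\in(0,\pi/2)$, let $D$ be the exterior of the ball with centre $(0,\cot\theta)$ and radius $1/\sin\theta$. The graph lies in $D$, is $C^1$ up to $\{|x|=1\}$, and meets $\p D$ there at the angle $\theta$. But $u'$ is comparable to $(|x|-1)^{1/d}$, so the second fundamental form is unbounded at the free boundary.

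\begin{thebibliography}{MWW}
\bibitem[AK]{AK} H. Aleksanyan, A. L. Karakhanyan, \emph{$K$-surfaces with free boundaries}, arXiv:1705.04842.
\bibitem[AC]{AC} H. W. Alt, L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981).
\bibitem[C1]{C1} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990).
\bibitem[C2]{C2} L. A. Caffarelli, \emph{Boundary regularity of maps with convex potentials II}, Ann. of Math. 144 (1996).
\bibitem[CLW]{CLW} S. Chen, J. Liu, X.-J. Wang, \emph{Global regularity for the Monge--Amp\`ere equation with natural boundary condition}, Ann. of Math. 194 (2021).
\bibitem[CF]{CF} T. C. Collins, B. Firester, \emph{On a general class of free boundary Monge--Amp\`ere equations}, arXiv:2508.05551.
\bibitem[DJ]{DJ} D. De Silva, D. Jerison, \emph{A singular energy minimizing free boundary}, J. Reine Angew. Math. 635 (2009).
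\bibitem[E]{E} J.-H. Eschenburg, \emph{Local convexity and nonnegative curvature---Gromov's proof of the sphere theorem}, Invent. Math. 84 (1986).
\bibitem[EK]{EK} T. Espin, A. Karakhanyan, \emph{Boundary estimates for solutions of the Monge--Amp\`ere equation satisfying Dirichlet--Neumann type conditions in annular domains}, arXiv:2006.09814.
\bibitem[F]{F} A. Figalli, \emph{The Monge--Amp\`ere equation and its applications}, EMS, 2017.
\bibitem[GS1]{GS1} B. Guan, J. Spruck, \emph{Boundary-value problems on $\mathbb S^n$ for surfaces of constant Gauss curvature}, Ann. of Math. 138 (1993).
\bibitem[GS2]{GS2} B. Guan, J. Spruck, \emph{The existence of hypersurfaces of constant Gauss curvature with prescribed boundary}, J. Differential Geom. 62 (2002).
\bibitem[JT]{JT} H. Jian, X. Tu, \emph{Boundary $C^{2,\alpha}$ regularity for the oblique boundary value problem of Monge--Amp\`ere equations}, arXiv:2111.09765.
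\bibitem[JiT]{JiT} F. Jiang, N. S. Trudinger, \emph{Oblique boundary value problems for augmented Hessian equations III}, arXiv:1812.01235.
\bibitem[LS]{LS} N. Q. Le, O. Savin, \emph{Boundary regularity for solutions to the linearized Monge--Amp\`ere equations}, Arch. Ration. Mech. Anal. 210 (2013).
\bibitem[LT]{LT} G. M. Lieberman, N. S. Trudinger, \emph{Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. 295 (1986).
\bibitem[LTU]{LTU} P.-L. Lions, N. S. Trudinger, J. Urbas, \emph{The Neumann problem for equations of Monge--Amp\`ere type}, Comm. Pure Appl. Math. 39 (1986).
\bibitem[LWZ]{LWZ} T. Luo, Y. Wei, R. Zhou, \emph{Free boundary flows by powers of the Gauss curvature in the unit ball}, arXiv:2607.26923.
\bibitem[MWW]{MWW} X. Mei, G. Wang, L. Weng, \emph{The capillary Minkowski problem}, Adv. Math. 469 (2025).
\bibitem[P]{P} A. V. Pogorelov, \emph{The Minkowski multidimensional problem}, Winston, 1978.
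\bibitem[R]{R} H. Rosenberg, \emph{Hypersurfaces of constant curvature in space forms}, Bull. Sci. Math. 117 (1993).
\bibitem[S]{S} O. Savin, \emph{Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge--Amp\`ere equation}, J. Amer. Math. Soc. 26 (2013).
\bibitem[TW1]{TW1} N. S. Trudinger, X.-J. Wang, \emph{On locally convex hypersurfaces with boundary}, J. Reine Angew. Math. 551 (2002).
\bibitem[TW2]{TW2} N. S. Trudinger, X.-J. Wang, \emph{The affine Plateau problem}, J. Amer. Math. Soc. 18 (2005).
\bibitem[TW3]{TW3} N. S. Trudinger, X.-J. Wang, \emph{On the second boundary value problem for Monge--Amp\`ere type equations and optimal transportation}, Ann. Sc. Norm. Super. Pisa 8 (2009).
\bibitem[U]{U} J. Urbas, \emph{Oblique boundary value problems for equations of Monge--Amp\`ere type}, Calc. Var. Partial Differential Equations 7 (1998).
\bibitem[Y]{Y} S.-T. Yau, \emph{Open problems in geometry}, Proc. Sympos. Pure Math. 54, Part 1 (1993).
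\end{thebibliography}

\end{document}
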